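\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{rmq}{Remark}
\numberwithin{equation}{section}

\title[Local limit theorem in Dirichlet environment]{Invariant density and sharp local limit theorem for random walks in Dirichlet environment}
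\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study random walks in Dirichlet environment on $\Z^d$, $d\ge3$, with arbitrary weights, and their accelerated versions introduced by Bouchet. We determine which accelerations have an absolutely continuous invariant probability for the environment viewed from the particle, and the exact integrability of its density. We prove that this density is the prefactor in a uniform quenched local limit theorem if and only if an explicit trap exponent exceeds $d/2$ (zero drift) or $d+1$ (non-zero drift). For all weights, sub-ballistic ones included, this gives the asymptotics of the quenched Green function of the original walk. With zero drift, it follows that the invariant measure is unique among all measures on $\Z^d$.
\end{abstract}

\maketitle

\section{Introduction}

An absolutely continuous invariant measure for the environment viewed from the particle is a basic tool for random walks in random environment. Its density is also expected to describe the quenched law site by site: the probability to be at $x$ at a large time should be a Gaussian density multiplied by the invariant density seen from $x$. Results of this type are known for random conductances (\cite{ADS}, and \cite{BKM} for sharp tail conditions) and for balanced environments (\cite{DG}). For uniformly elliptic i.i.d.\ environments under a ballisticity condition, Berger, Cohen and Rosenthal (\cite{BCR}) proved an $\ell^1$ version in dimension $d\ge4$; see \cite{Peretz} for the invariant measure in lower dimensions.

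Random walks in Dirichlet environment (RWDE) are neither reversible, balanced nor uniformly elliptic, but their law behaves well under time reversal (see the survey \cite{ST}). For $d\ge3$, Sabot used this to prove transience (\cite{S1}) and to show that an invariant density exists exactly when a trap exponent $\kappa$ exceeds $1$ (\cite{S2}). Bouchet (\cite{B}) covered all weights by accelerating the walk with a local function of the environment. She deduced a law of large numbers, a description of directional transience and Kalikow's $0$--$1$ law. The last of these has recently been obtained for all elliptic i.i.d.\ environments (\cite{OAI}). Later works on RWDE identify the asymptotic direction (\cite{T2}), prove a quenched central limit theorem under a ballisticity condition (\cite{BSS}) and a stable limit theorem in the sub-ballistic case (\cite{Pou}), and study the invariant measure in dimension two (\cite{PS}).

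This paper strengthens Bouchet's theorem in two ways. We first turn its hypothesis into a necessary and sufficient condition. Our main result then identifies her density as the prefactor of a quenched local limit theorem which is uniform over $\Z^d$. For every choice of weights, we find the exact set of accelerations for which this theorem holds. No ballisticity or weak disorder assumption is made.

The main step is to write the centered drift, weighted by the invariant density, as the divergence of a stationary field. Representations of this kind underlie the theory of divergence-free environments (\cite{FK}, \cite{KT}), and T\'oth (\cite[Section 1.4.3]{Toth}) singles one out as the missing ingredient for RWDE. We obtain it from a resampling estimate, in the spirit of quantitative homogenization (\cite{GO}), which improves itself in finitely many steps when $d\ge3$. We then use Moser's iteration, as in \cite{FK} and \cite{ADS}, in a frame that moves with the walk.

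\section{Definitions and statement of the results}

Let $d\ge3$, let $e_1,\dots,e_d$ be the canonical basis, and put $e_{i+d}=-e_i$. We write $|x|$ for the supremum norm, $B(a,r)=\{x\in\Z^d:|x-a|\le r\}$ and $B_r=B(0,r)$. Paths and connected sets refer to nearest neighbours. Fix positive weights $\alpha_1,\dots,\alpha_{2d}$. Under $\P$, the vectors $(\omega(x,x+e_i))_{i\le 2d}$, $x\in\Z^d$, are independent with the Dirichlet law of parameter $(\alpha_i)$. The shifts of the environment are denoted by $\tau_x$. The RWDE is the Markov chain $Z_n$ with transition probabilities $\omega$, and $G^\omega(x,y)$ is its Green function, which is a.s.\ finite (\cite{S1}). Its mean first step is $d_\alpha=\sum_i\alpha_ie_i/\sum_i\alpha_i$.

Let $\Lambda$ be a finite connected set containing $0$. Following \cite{B}, put
\[
\gamma(x)=\Big(\sum_\sigma\omega_\sigma\Big)^{-1},\qquad \omega_\sigma=\prod_{e\in\sigma}\omega(e),
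\]
where $\sigma$ runs over the simple paths started at $x$ and stopped at their first site outside $x+\Lambda$. The accelerated walk $X_t$ jumps from $x$ to $y$ at rate $\gamma(x)\omega(x,y)$. Its quenched law from $x$ is $P^\omega_x$. For $\Lambda=\{0\}$ we have $\gamma=1$, and $X$ is the original walk run in continuous time.

For a finite set $K$, let $\alpha(\partial_+K)$ be the total weight of the directed edges leaving $K$. Define
\[
\kappa_*=\min\{\alpha(\partial_+K):\ K\text{ finite and connected},\ 0\in K,\ K\not\subset\Lambda\}.
\]
Bouchet's exponent $\kappa^\Lambda\le\kappa_*$ is the same minimum over the sets that meet the inner boundary of $\Lambda$. If $\kappa^\Lambda>1$, her Theorem 1 gives an invariant density which is in $L^p$ for $p<\kappa^\Lambda$. Her Theorem 2 states that $X_t/t$ then converges, with a non-zero limit exactly when $d_\alpha\ne0$.

\begin{theo}\label{th1}
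The process $\tau_{X_t}\omega$ has an invariant probability $\Q\ll\P$ if and only if $\kappa_*>1$. In that case $\Q$ is unique, its density $f$ is a.s.\ positive, $f\in L^p(\P)$ for all $p<\kappa_*$, and $\P(f>t)\ge ct^{-\kappa_*}$ for large $t$ and some $c>0$.
\end{theo}

\begin{rmq}
Put $a_i=\alpha_i+\alpha_{i+d}$. For $\Lambda=B_R$ one has $\kappa_*=\min_i\big(a_i+(R+2)\sum_{j\ne i}a_j\big)$, while $\kappa^\Lambda$ has $R+1$ in place of $R+2$. So $\kappa_*$ is as large as we like for a large box, and for $R=0$ it is the exponent $\kappa$ of \cite{S2}. The sufficiency part of Theorem \ref{th1} is close to \cite{B}, whose max-flow argument only involves sets that leave $\Lambda$. The converse and the lower bound are the additions.
\end{rmq}

When $\kappa_*>1$, we will see that $X_t/t$ converges a.s.\ to a deterministic vector $\bv$, which vanishes exactly when $d_\alpha=0$. Set
\[
\kappa_c=\frac d2\quad\text{if }d_\alpha=0,\qquad\qquad \kappa_c=d+1\quad\text{if }d_\alpha\ne0 .
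\]

\begin{theo}\label{th2}
\begin{itemize}
\item[i)] Suppose that $\kappa_*>\kappa_c$. There is a deterministic positive definite matrix $\Sigma$ such that, with $g_t$ the Gaussian density of mean $t\bv$ and covariance $t\Sigma$, for $\P$-a.e.\ $\omega$ and every $x_0$,
\begin{align}
&\lim_{t\to\infty}t^{d/2}\sup_{x\in\Z^d}\Big|\frac{P^\omega_{x_0}(X_t=x)}{f(\tau_x\omega)}-g_t(x)\Big|=0,\label{llt}\\
&\lim_{t\to\infty}t^{d/2}\sup_{x\in\Z^d}\Big|\frac{P^\omega_{-x}(X_t=x_0)}{f(\tau_{x_0}\omega)}-g_t(x)\Big|=0.\label{lltdual}
\end{align}
\item[ii)] Suppose that $1<\kappa_*\le\kappa_c$. Then, for $\P$-a.e.\ $\omega$ and every $x_0$,
\[
\liminf_{t\to\infty}\ \min_{|x-t\bv|\le\sqrt t}\ t^{d/2}\,\frac{P^\omega_{x_0}(X_t=x)}{f(\tau_x\omega)}=0 .
\]
In particular \eqref{llt} fails for every positive definite $\Sigma$.
\end{itemize}
\end{theo}

\begin{rmq}
Part i) applies to all weights once $\Lambda$ is a large box. Without acceleration, \eqref{llt} holds if and only if $\kappa>\kappa_c$. If all the weights equal $a$, this reads $a>d/(8d-4)$.
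\end{rmq}

The Green function is insensitive to time changes. We therefore obtain a statement on the original walk $Z_n$ with no condition on the weights.

\begin{corollary}\label{cor}
Let the weights be arbitrary. Choose $\Lambda$ with $\kappa_*>\kappa_c$, and put $\pi(x)=\gamma(x)f(\tau_x\omega)$ and $\mathcal G(x)=\int_0^\infty g_t(x)\,dt$. The following holds for $\P$-a.e.\ $\omega$.
\begin{itemize}
\item[i)] For all $x_0$ and $A>0$, as $x\to\infty$ in $\mathcal P_A=\bigcup_{t\ge1}B(t\bv,A\sqrt t)$,
\[
G^\omega(x_0,x)\sim\pi(x)\,\mathcal G(x),\qquad G^\omega(-x,x_0)\sim\pi(x_0)\,\mathcal G(x).
\]
\item[ii)] If $d_\alpha=0$, every non-negative invariant measure of $Z$ on $\Z^d$ is a multiple of $\pi$, and every non-negative harmonic function is constant.
\end{itemize}
\end{corollary}

If $d_\alpha=0$, then $\mathcal P_A=\Z^d$ and $\mathcal G(x)$ is a multiple of $(x\cdot\Sigma^{-1}x)^{1-d/2}$. Otherwise $\mathcal G(x)$ has order $|x|^{(1-d)/2}$ in $\mathcal P_A$.

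\section{Proof of theorem \ref{th1}}

We identify a function $u$ of the environment with the stationary field $u(x)=u(\tau_x\omega)$, and we write $\omega u(x)=\sum_y\omega(x,y)u(y)$. We put $G=G^\omega$, and $G_S$ is the Green function of $Z$ killed outside $S$. The constants $c,C$ are deterministic and may change from line to line. The notation $\|\cdot\|_p$ is for $\ell^p$ norms on the lattice, and $\|\cdot\|_{L^p}$ is for moments.

We start with a variant of the construction of \cite{S2} and \cite{B}. Normalizing by the geometric mean gives negative moments as well as positive ones.

\begin{lemma}\label{lempi}
There are a stationary field $\pi>0$ with $\sum_x\pi(x)\omega(x,y)=\pi(y)$ and a number $\delta>0$ such that:
\begin{itemize}
\item[a)] for every $p\ge1$, $\pi(0)/G_{B_k}(0,0)\in L^p$ for all large $k$;
\item[b)] $\E\prod_{x\in S}\pi(x)^{-p/|S|}\le2$ whenever $S$ is finite and $0<p\le\delta|S|^{(d-2)/2d}$.
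\end{itemize}
\end{lemma}

\begin{proof}
On the torus $(\Z/N\Z)^d$, let $\pi_N$ be the invariant measure with $\prod_x\pi_N(x)=1$. By \cite[Lemma 1]{S1}, $\check\omega(y,x)=\pi_N(x)\omega(x,y)/\pi_N(y)$ is a Dirichlet environment in which $(y,x)$ carries the weight of $(x,y)$.

Let $\mu=\pm p\1_S/|S|$. Let $\theta\ge0$ be the electric current on directed edges whose divergence is $\mu$ minus its mean. By the Sobolev inequality on the torus,
$\|\theta\|_2\le C\|\mu\|_{2d/(d+2)}=Cp|S|^{-(d-2)/2d}$. Moreover
\[
\prod_x\pi_N(x)^{\mu(x)}=\prod_{(x,y)}\check\omega(y,x)^{\theta(x,y)}\prod_{(x,y)}\omega(x,y)^{-\theta(x,y)}.
\]
Apply the Cauchy--Schwarz inequality to these two products. For small $\theta$, expand the logarithm of each expectation to second order, site by site. The linear terms cancel, because $\check\omega(y,x)$ and $\omega(x,y)$ have the same law. Hence $\E\prod\pi_N^\mu\le\exp(C\|\theta\|_2^2)\le2$ for $p$ as in b), if $\delta$ is small.

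In particular $\log\pi_N(0)$ is tight. Let $(\omega,\hat\pi)$ be a subsequential limit in law. It is stationary, $\hat\pi$ is invariant for $\omega$, and both bounds persist by Fatou's lemma. Let $Y$ be the maximum of $\min_S\hat\pi$ over the connected sets $S\ni0$ of size $k$. Then $Y\in L^p$ for large $k$. If $\hat\pi(0)>Y$, the component $S$ of $0$ in $\{\hat\pi>Y\}$ has fewer than $k$ sites, so
\begin{equation}\label{entrance}
\hat\pi(0)=\sum_{x\notin S,\,y\in S}\hat\pi(x)\omega(x,y)G_S(y,0)\le2dk\,Y\,G_{B_k}(0,0).
\end{equation}
The resulting inequality also holds if $\hat\pi(0)\le Y$. Take $\pi=\E[\hat\pi\mid\omega]$. Both assertions follow from Jensen's inequality.
\end{proof}

\textbf{The good cluster.} Call $x$ good if $\min_i\omega(x,x+e_i)\ge\eps_0$. We fix $\eps_0$ so small that the good sites form a percolation of density close to $1$, with infinite cluster $\cC$. A \emph{hole} is a component of $\Z^d\setminus\cC$ for the adjacency $|x-y|=1$. Its \emph{rim} is the set of sites at distance $1$ from it. We use two standard facts (\cite{DP}, \cite{Timar}). Each rim is a connected subset of $\cC$, and the diameter of the hole of $0$ has an exponential tail, by a Peierls argument.

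If $0\in\cC$, an infinite simple path of good sites starts at $0$. So $\gamma(0)$ and $G_{B_k}(0,0)$ are bounded by constants, and $\pi(0)$ is comparable to $\pi$ at the first $k$ sites of this path. Lemma \ref{lempi} gives
\begin{equation}\label{goodmoments}
\pi(0)^{\pm1}\1_{\{0\in\cC\}}\in L^p\quad\text{for all }p<\infty .
\end{equation}

Put
\[
m=\pi/\gamma,\qquad z(x,y)=\pi(x)\omega(x,y),\qquad \check\omega(y,x)=z(x,y)/\pi(y).
\]
The dual walk $\check X$ has jump rates $\gamma(y)\check\omega(y,x)$. We write $L,\check L$ for the generators of $X,\check X$ and $P_t,\check P_t$ for their kernels. Neither walk explodes, since both visit $\cC$ infinitely often and $\gamma$ is bounded on $\cC$. Reversing paths gives
\[
p_t(x,y):=P_t(x,y)/m(y)=\check P_t(y,x)/m(x).
\]
Thus the measure $m\,\P$ is invariant for the environment viewed from either walk.

\textbf{Integrability.} We claim that
\begin{equation}\label{xi}
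\xi_k:=G_{B_k}(0,0)/\gamma(0)=\sum_\sigma\omega_\sigma G_{B_k}(0,0)\in L^p\qquad\text{for }p<\kappa_* .
\end{equation}
Tournier (\cite{T1}) proved, for arbitrary positive edge weights $\alpha'$, that $G_{B_k}(0,0)\in L^p$ as soon as $\alpha'(\partial_+K)>p$ for all connected $K$ with $0\in K\subset B_k$. Multiplying $\P$ by $\omega_\sigma^p$ amounts to taking $\alpha'=\alpha+p\1_\sigma$. If $K\subset\Lambda$, then $\sigma$ leaves $K$ and $\alpha'(\partial_+K)>p$. Otherwise $\alpha'(\partial_+K)\ge\kappa_*>p$. This proves \eqref{xi}. By Lemma \ref{lempi} a) and H\"older's inequality, $m\in L^p$ for all $p<\kappa_*$. So $f=m/\E m$ is an invariant density when $\kappa_*>1$.

\textbf{Uniqueness.} Let $u\ge0$ be a stationary field with $\check\omega u\le u$. Use an acceleration with $\kappa_*>1$. For each $M$, $(u\wedge M)(\check X_t)$ is a bounded supermartingale, and it is stationary when $\omega$ has law $f\,\P$. It is therefore constant in time. So $u$ is translation invariant, hence constant. The same holds if $\omega u\le u$. This proves that $f\,\P$ is ergodic for both walks.

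Now let $\Lambda$ be arbitrary and let $\tilde f$ be an invariant density. Then $u=\tilde f/m$ satisfies $\check P_tu=u$, so $\check\omega u\le u$ by optional stopping. Hence $\tilde f$ is a multiple of $m$. It remains to prove that $\P(m>t)\ge ct^{-\kappa_*}$ for every $\Lambda$. We need to know how $\pi$ reacts to a local change of the environment.

\begin{lemma}\label{lemchange}
Let $\omega'$ be obtained from $\omega$ by resampling a finite set of sites, and let $\pi'$ be the corresponding field. Almost surely, for every finitely supported $b$ and for $\phi=Gb$,
\[
\sum_x\pi(x)b(x)=\sum_x\pi'(x)\,(\phi-\omega'\phi)(x).
\]
\end{lemma}

\begin{proof}
Use an acceleration with $\kappa_*>1$ and scale $\pi$ so that $\E m=1$. Let
\[
G_\lambda(x,y)=\gamma(y)\int_0^\infty e^{-\lambda t}P_t(x,y)\,dt,\qquad \pi_\lambda(y)=\lambda\sum_xG_\lambda(x,y).
\]
Then $\pi_\lambda=\pi\int_0^\infty\lambda e^{-\lambda t}\check P_t(1/m)\,dt$, which tends to $\pi$ in probability as $\lambda\to0$, by the ergodic theorem. Since $G_\lambda$ is the minimal inverse of $I-\omega+\lambda/\gamma$, the resolvent identity gives
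\[
\pi'_\lambda-\pi_\lambda=\pi'_\lambda\,(\omega'-\omega+\lambda/\gamma-\lambda/\gamma')\,G_\lambda .
\]
The middle matrix has a fixed finite support and $G_\lambda\uparrow G$. So $\pi'-\pi=\pi'(\omega'-\omega)G$. Apply this to $b=\phi-\omega\phi$.
\end{proof}

\textbf{Traps.} Let $\mu>0$ be any invariant measure of $Z$, let $K$ be finite, and let $q_K$ be the kernel of $Z$ observed at its successive visits to $K$. Put $\mu_K=\mu|_K(I-q_K)$. By path reversal, $\mu_K(y)/\mu(y)$ is the probability that the $\mu$-reversed chain never returns to $K$ from $y$. Hence $\mu_K\ge0$, it is carried by the inner boundary of $K$, and
\begin{equation}\label{lastexit}
\mu(x)=\sum_{y\in K}\mu_K(y)G(y,x),\qquad x\in K .
\end{equation}

Let $K$ achieve the minimum that defines $\kappa_*$. Let $A_t$ be the event that $\omega(e)\ge1/4d$ on the edges inside $K$ and $\omega(e)\le1/t$ on the edges leaving $K$. For large $t$, the form of the Dirichlet density gives $\P(A_t)\ge ct^{-\kappa_*}$. On $A_t$ we have
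\begin{equation}\label{trap}
\gamma(0)\le C,\qquad G(y,0)\ge ct\quad(y\in K).
\end{equation}
Indeed, $K$ contains a simple path from $0$ that leaves $\Lambda$. Moreover, from any site of $K$, the walk leaves $K$ before its next visit to $0$ with probability at most $C/t$.

Resample $K$ and apply Lemma \ref{lemchange} with $b=\1_{\{0\}}$. Outside $K$, the function $\phi=G(\cdot,0)$ is the harmonic extension of $\phi|_K$, in both environments. So $\pi(0)=\sum_{y\in K}\pi'_K(y)G(y,0)$, where $\pi'_K$ is computed in $\omega'$. The mass of $\pi'_K$ is positive by \eqref{lastexit}, and it is independent of $A_t$. Thus $\P(m\ge ct\mid A_t)\ge1/2$ for some $c>0$. This proves Theorem \ref{th1}. \qed

\section{Preliminary estimates for theorem \ref{th2}}

From now on, $\cW$ denotes a stationary field and $\cX$ a random variable. Both are at least $1$, have moments of all orders, and may change from line to line. By H\"older's inequality, products of such fields are again of this type, and so are their sums over balls of radius $\cW$. For each $\eps>0$ we have $\max_{B_R}\cW\le\cX R^\eps$ for all $R\ge1$.

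Put $\bar x=x$ for $x\in\cC$. If $x$ is in a hole, let $\bar x$ be the lexicographically first site of its rim. For a function $u$, let $\bar u(x)=u(\bar x)$ and $\nabla_iu(x)=u(x+e_i)-u(x)$, $i\le d$. For a vector field $H$, let $\dv H(x)=\sum_{i\le d}(H_i(x)-H_i(x-e_i))$. Let $j$ be the probability on $\Z^d$ proportional to $(1+|x|)^{-d-1}$, and define
\[
\be^0_u(x)=\frac12\sum_yz(x,y)(u(y)-u(x))^2,\qquad \be_u=j*\be^0_u,\qquad \cE(u)=\sum_x\be_u(x).
\]
Both $\be_u^0(y)$ and $\be_u(y)$ are at most $C(1+|x-y|)^{d+1}\be_u(x)$. Since $\pi$ is invariant, $\cE(u)=\sum\pi u(u-\omega u)$ for finitely supported $u$. Finally, put
\[
\hat z(x,y)=z(x,y)+z(y,x),\qquad \nu(x)=\sum_y\hat z(x,y)\,|\bar y-\bar x|^2 .
\]

\begin{lemma}\label{lemholes}
There is a finite stationary field $\varrho\ge1$ such that, for all functions $u$,
\begin{equation}\label{poinc}
|\nabla\bar u|^2\le\cW\,\be_u,\qquad |u-\bar u|^2\le\varrho\,\be_u .
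\end{equation}
Moreover $\nu\varrho\le\cW$, and for every $p$ we have $Y_k:=\pi(0)\varrho(0)/G_{B_k}(0,0)\in L^p$ for large $k$. In particular $m\varrho=Y_k\xi_k\in L^p$ for all $p<\kappa_*$.
\end{lemma}

\begin{proof}
If $x,y$ are neighbours with $\bar x\neq\bar y$, then $\bar x$ and $\bar y$ are joined by an edge of $\cC$ or by a path in a rim. On these edges $z\ge\eps_0\pi$. The first inequality follows from \eqref{goodmoments} and Cauchy--Schwarz.

For $x\notin\cC$, let $\mathsf c(x)$ be the largest number such that $x$ is joined to $\cC$ by a path on which $\hat z\ge\mathsf c(x)$. Put $\mathsf c=\infty$ on $\cC$. Following this path and then the rim gives the second inequality with $\varrho=\cW(1+1/\mathsf c)$.

If $\bar x\ne\bar y$ for neighbours $x,y$, one of them is in $\cC$. Then $\hat z(x,y)\le2\min(\pi(x),\pi(y))\le\cW(x)$, and $\hat z(x,y)\le\mathsf c(x)$. Hence $\nu\varrho\le\cW$.

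Suppose that $0\notin\cC$, and let $S$ be the set reached from $0$ through edges with $\hat z>\mathsf c(0)$. It lies in the hole of $0$, and $\hat z\le\mathsf c(0)$ on its boundary edges. If $|S|\le k$, the identity in \eqref{entrance} gives $\pi(0)\le2dk\,\mathsf c(0)G_{B_k}(0,0)$. If $|S|>k$, then $S$ has $k'$ outgoing edges with distinct tails, where $k'$ depends only on $k$ and tends to infinity with it. So $1/\mathsf c(0)\le\prod z(e)^{-1/k'}$, the product being over these edges.

For large $k$, such products are bounded in $L^{2p}$ uniformly in the choice of the edges, by Lemma \ref{lempi} b) and Cauchy--Schwarz. A hole of diameter $n$ offers at most $(Cn)^{dk'}$ choices, and $n$ has an exponential tail. Hence $\1_{\{|S|>k\}}/\mathsf c(0)\in L^p$. Lemma \ref{lempi} a) concludes the proof.
\end{proof}

For $\kappa_*>1$, define
\[
D(x)=\sum_yz(x,y)(\bar y-\bar x),\qquad \bv=\E D/\E m,\qquad h=D-\bv m .
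\]
The process $\bar X_t-\int_0^t(D/m)(X_s)\,ds$ is a martingale whose increments are stationary and square integrable under $\Q$, because $\E\nu<\infty$. So $X_t/t\to\bv$ a.s. The vector $\E D$ does not depend on $\Lambda$. By \cite[Theorem 2]{B} applied to a large box, it vanishes exactly when $d_\alpha=0$.

In the rest of this section we assume that $\kappa_*>\kappa_c$. Put $p_*=\infty$ if $\bv=0$, and $p_*=\kappa_*$ otherwise, so that $p_*>4$. The letter $\cV$ denotes a stationary field that is in $L^p$ for all $p<p_*$. Lemma \ref{lemholes} gives $|h|\varrho\le\cV$. We treat $h$ one coordinate at a time.

Take an independent copy of $\omega$. A superscript $x$ means that the site $x$ has been resampled from this copy, and $\cW,\cV,\cX$ may depend on the copy. We use the moment form of the Efron--Stein inequality (\cite[Theorem 2]{BBLM}): for $p\ge2$ and $F\in L^p$,
\begin{equation}\label{ES}
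\|(F-\E F)_+\|_{L^p}\le C_p\Big\|\Big(\sum_x(F-F^x)_+^2\Big)^{1/2}\Big\|_{L^p}.
\end{equation}
It extends to infinitely many sites by martingale convergence. For finitely supported $\mu$, let $\|\mu\|_{-1}$ be the supremum of $\sum\mu u$ over finitely supported $u$ with $\|\nabla u\|_2\le1$.

\begin{lemma}\label{lemsens}
For each $\eps>0$ there are $\cX$ and $\cV$ such that, a.s., for all $n\ge1$ and all functions $a$ supported in $B_n$,
\[
\sum_x\Big|\sum_ya(y)\big(h^x(y)-h(y)\big)\Big|^2\le\cX n^\eps\big(\|ah\|_{-1}^2+\|a\cV\|_2^2\big).
\]
\end{lemma}

\begin{proof}
Put $b=ah/\pi$, $\phi=Gb$, $\phi_N=G_{B_N}b$ for $N\ge n$, and $\mathsf E=\sup_N\cE(\phi_N)$.

\textbf{Step 1: the energy.} Let $\eta_R$ be a Lipschitz cutoff between $B_R$ and $B_{2R}$, and let $u$ have finite support. Use Poincar\'e's inequality to compare the means of $\bar u$ on the boxes $B_{2^iR}$, which tend to $0$. With \eqref{poinc}, this gives, for every small $\eps>0$,
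\begin{equation}\label{cut}
\|\nabla(\eta_R\bar u)\|_2\le C\sum_{i\ge2}2^{-i(d-2)/2}\|\1_{B_{2^iR}}\nabla\bar u\|_2\le\cX R^\eps\cE(u)^{1/2}.
\end{equation}
Now $\cE(\phi_N)=\sum ah\,\eta_n\bar\phi_N+\sum ah(\phi_N-\bar\phi_N)$. By \eqref{cut} and \eqref{poinc},
\begin{equation}\label{energy}
\cE(\phi)\le\mathsf E\le\cX n^{2\eps}\|ah\|_{-1}^2+2\|ah\varrho^{1/2}\|_2^2 .
\end{equation}

\textbf{Step 2: inserting a weight.} We show that
\begin{equation}\label{weighted}
\sum_x\cW\be_\phi\le\cX n^\eps\big(\mathsf E+\|ah\|_2^2\big).
\end{equation}
Since $j*\cW$ has all moments, we may replace $\be_\phi$ by $\be^0_\phi$. Let $R\ge R_0:=\cX n^{40d}$, with $\cX$ so large that the holes meeting $B_R$ have diameter at most $R^{1/4}$.

Suppose that $|\phi_N|>t$ somewhere outside $B_R$. By the maximum principle, a path on which $|\phi_N|>t$ joins this site to $B_n$. It contains at least $\sqrt R$ sites of $\cC\cap B_R$. The Sobolev inequality and \eqref{cut} give $tR^{(d-2)/4d}\le\cX R^\eps\mathsf E^{1/2}$. Consequently
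\[
|\phi_N|\le t_R:=\cX R^{-1/20}\mathsf E^{1/2}\quad\text{outside }B_R .
\]
Let $T$ be the truncation to $[-t_R,t_R]$, and let $\Psi'=T$. Then
\[
T(u)(u-u')\ge\Psi(u)-\Psi(u')+\tfrac12(T(u)-T(u'))^2 .
\]
Take $u=\phi_N(x)$ and $u'=\phi_N(y)$, and sum against $z(x,y)$. The terms with $\Psi$ cancel, so $\cE(T\phi_N)\le t_R\|ah\|_1$. Letting $N\to\infty$,
\[
\sum_{|x|>R+1}\be^0_\phi(x)\le\cX R^{-1/20}\mathsf E^{1/2}n^{d/2}\|ah\|_2 .
\]
Use this on the dyadic shells beyond $R_0$, where $\cW\le\cX R^{1/40}$. Inside $B_{R_0+1}$, bound $\cW$ by $\cX$ times an arbitrarily small power of $R_0$. This proves \eqref{weighted}.

\textbf{Step 3: resampling one site.} Fix $x$ and use primes for the resampled environment. The clusters $\cC$ and $\cC'$ are nested. Let $\cC^-$ be the smaller one. They differ only inside the $\cC^-$-hole of $x$, and all other holes are common to both.

Take the smallest box centered at $x$ that contains $x-\Lambda$, this hole and its rim. Add all the $\cC^-$-holes that meet the box or are adjacent to it, and call the result $S$. Then $S\subset B(x,\cW(x))$, and its outer boundary $\partial S$ lies in $\cC\cap\cC'$. Outside $S$, the environments agree, and $b'=ah'/\pi'$ equals $b$, since $h/\pi=\sum_y\omega(\cdot,y)(\bar y-\bar\cdot\,)-\bv/\gamma$.

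Let $\psi$ equal the constant $\bar\phi(x)$ on $S$ and $\phi$ elsewhere. As $\pi'$ is invariant, Lemma \ref{lemchange} remains true with $\psi$ in place of $\phi$. Therefore
\[
\sum a(h'-h)=\sum_y\pi'(y)\,(b'+\omega'\psi-\psi)(y),
\]
and only the sites of $S\cup\partial S$ contribute. Each edge $(y,w)$ on which $\psi$ varies in this sum has an endpoint in $\partial S$. So $z'(y,w)\le\cW(x)$, by \eqref{goodmoments}. Also $|\psi(w)-\psi(y)|^2\le\cW(x)\be_\phi(x)$. This follows from \eqref{poinc} if the other endpoint is in $S$, and otherwise from $z(y,w)\ge\eps_0\pi(y)$. We obtain
\[
\Big|\sum a(h^x-h)\Big|^2\le\cW(x)\Big(\be_\phi(x)+\sum_yj(x-y)\,a(y)^2h^x(y)^2\Big).
\]
Each $h^x(y)$ has the law of $h(0)$, so $\sum_xj(x-y)\cW(x)h^x(y)^2\le\cV(y)^2$. Sum over $x$ and use \eqref{energy} and \eqref{weighted}.
\end{proof}

\begin{prop}\label{propdiv}
There is a stationary vector field $H$ with $h=\dv H$ and $|H|\le\cV$.
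\end{prop}

\begin{proof}
Call $\zeta\ge0$ admissible if, for all $p<p_*$ and $\eps>0$,
\[
\Big\|\sum ah\Big\|_{L^p}\le C_{p,\eps}\,n^{\zeta+\eps}
\]
for all $n\ge1$ and all deterministic $a$ with $|a|\le\1_{B_n}$. The value $\zeta=d$ is admissible. By Plancherel's formula,
\[
\|ah\|_{-1}^2\le C\sum_{R=1,2,4,\dots}R^{2-2d}\,\|\1_{[0,R)^d}*(ah)\|_2^2 .
\]
Suppose that $\zeta$ is admissible. The $R$-th convolution has at most $C(n\vee R)^d$ non-zero values, and each has $L^p$ norm at most $C(n\wedge R)^{\zeta+\eps}$. So the right side has $L^{p/2}$ norm at most $Cn^{3\eps}(n^d+n^{2\zeta+2-d})$.

Since $\E h=0$, Lemma \ref{lemsens} and \eqref{ES} show that $\max\{d/2,\ \zeta-(d-2)/2\}$ is admissible. Here we used the induction hypothesis at an exponent slightly above $p$, to absorb $\cX$. As $d\ge3$, after finitely many steps we find that $d/2$ is admissible.

Let $\Gamma$ be the Green function of the lattice Laplacian, and put $H=-\nabla\Gamma*h$. Since $|\nabla\Gamma(x)|\le C(1+|x|)^{1-d}$, the dyadic shell of radius $R$ contributes at most $CR^{1-d/2+\eps}$ in $L^p$. So the series converges in $L^p$, and its sum does not depend on the centre of the shells. Thus $H$ is stationary and $\dv H=h$.
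\end{proof}

We now introduce the moving cylinders
\[
Q^\pm_r(t_0,a)=\{(t,x):\ t_0-r^2\le t\le t_0,\ |x-a\mp t\bv|\le r\}.
\]
We write $\int\!\sum_Q$ for integration in time and summation in space over $Q$. We write $\|u\|_{p,t}$ for the $\ell^p$ norm of $u$, with respect to the uniform probability, on the section at time $t$ of the cylinder under consideration.

Tempelman's ergodic theorem (\cite[Chapter 6]{Kr}) applies to the action $(t,y)\mapsto\tau_{y+t\bv}$ of $\R^{1+d}$ on the suspension of the environment space. It shows that, for all boxes $I\subset\R$ and $J\subset\R^d$, the average of an integrable stationary field over $\{t\in r^2I,\ x-t\bv\in rJ\}$ converges a.s.\ to its mean.

Below, a property holds \emph{on large cylinders} if, a.s., for every $A$, it holds whenever $r\ge r_0(\omega,A)$, $|t_0|\le Ar^2$ and $|a|\le Ar$. The constants may not depend on $A$. For instance, by a finite covering, averages of an integrable field are bounded on large cylinders.

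Put $H^*(x)=1+\max_{|y-x|\le1}|H(y)|$. For a given field $\cW$, let
\[
U=(m+\nu)\varrho+|h|^2\varrho^2+\cW(H^*)^2 .
\]
The next lemma is where the precise value of $\kappa_c$ is used.

\begin{lemma}\label{lemU}
There are $c>0$ and $s>d/2$ such that, for every $q<\infty$, on large cylinders,
\[
\max_{Q_r^\pm}U\le r^{2-c},\qquad r^{-2}\int_{t_0-r^2}^{t_0}\|U\|_{s,t}^q\,dt\le C_q .
\]
\end{lemma}

\begin{proof}
If $\bv=0$, then $U\in L^s$ for some $s>d/2$, and the cylinders involve $O(r^d)$ sites. Both bounds follow from the ergodic theorem.

Let $\bv\ne0$. Then $U\in L^p$ for some $p>(d+1)/2$, and the cylinders involve $O(r^{d+1})$ sites. The first bound follows from Markov's inequality and the Borel--Cantelli lemma along dyadic $r$. For the second, choose
\[
d+1<p_0<\min(\kappa_*,d+2),\qquad d<2s<p<dp_0/(d+1).
\]
We claim that, if $u$ is $\xi_k$ or a coordinate of $H$, then
\begin{equation}\label{conc}
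\P\big(\|\1_{B_n}u\|_p>Cn^{d/p}\big)\le Cn^{-1-c}.
\end{equation}
For dyadic $n$ comparable to $r$, the cylinders are covered by $O(n)$ translates of $B_n$. So \eqref{conc} and Borel--Cantelli show that $\|\xi_k\|_{p,t}$ and $\|H^*\|_{p,t}$ are bounded uniformly in $t$. Now $U\le\cW\,(Y_k^2\xi_k^2+(H^*)^2)$. Taking $k$ large, the second bound follows from H\"older's inequality and the ergodic theorem.

We prove \eqref{conc} for $H$. Cut the kernel $\nabla\Gamma$ smoothly at distance $n$, and call the resulting field $H^n$. We have $\|H-H^n\|_{L^{p_0}}\le Cn^{1-d/2+\eps}$ and $p_0>4$. So Markov's inequality gives \eqref{conc} for $H-H^n$.

Let $F=\|\1_{B_n}H^n_i\|_p$, so that $\E F\le Cn^{d/p}$. Write $F=\sum gH^n_i$, where $g$ depends on $\omega$, is supported in $B_n$, and satisfies $\|g\|_{p'}=1$, with $p'$ conjugate to $p$. Then $F=\sum ah$, where $a$ is the convolution of $g$ with the reflected truncated kernel, and $F^x\ge\sum ah^x$. The function $a$ is supported in $B_{Cn}$. The gradient of the truncated kernel has $\ell^1$ norm at most $C\log n$. So the inequalities of Young and Sobolev give
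\[
\|\nabla a\|_{p'}+\|a\|_{q_0}\le C\log n,\qquad 1/q_0=1/p'-1/d .
\]
Our choices ensure that $1/q_0+1/p_0\ge1/2$. Summation by parts, followed by the inequalities of Sobolev and H\"older, yields
\[
\|ah\|_{-1}+\|a\cV\|_2\le C\|a\cV\|_2+C\|\cV\nabla a\|_{2d/(d+2)}\le C\log n\;\|\1_{B_{Cn}}\cV\|_{p_0},
\]
where $\cV$ has been enlarged to dominate $|H|$. By Lemma \ref{lemsens} and \eqref{ES}, $\|(F-\E F)_+\|_{L^{p_0}}\le Cn^{d/p_0+\eps}$. Hence
\[
\P(F>\E F+n^{d/p})\le Cn^{d-dp_0/p+\eps p_0}\le Cn^{-1-c}.
\]

For $F=\|\1_{B_n}\xi_k\|_p=\sum g\xi_k$, note that $\xi_k$ is non-negative and depends on finitely many sites. So $\sum_x(F-F^x)_+^2\le C\|g\xi_k\|_2^2\le C\|\1_{B_n}\xi_k\|_{p_0}^2$, and we conclude in the same way.
\end{proof}

\section{Proof of theorem \ref{th2} and corollary \ref{cor}}

Until the proof of part ii), we assume that $\kappa_*>\kappa_c$ and scale $\pi$ so that $m=f$. Let $\psi$ be a smooth compactly supported function on $\R^d$, with derivatives $\partial\psi$ and $\partial^2\psi$. We evaluate it on the lattice at the points $\bar x$, and we put
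\[
\cA\psi(x)=\sum_yz(x,y)\big(\psi(\bar y)-\psi(\bar x)\big)-m(x)\,\bv\cdot\partial\psi(\bar x).
\]
By Taylor's formula, $\cA\psi(x)=h(x)\cdot\partial\psi(\bar x)+O(\nu(x)\|\partial^2\psi\|_\infty)$. Split a function $u$ as $\bar u+(u-\bar u)$, and use $h=\dv H$ in the first part. This gives
\begin{equation}\label{ibp}
\Big|\sum u\,\cA\psi\Big|\le C\sum_x\big(H^*|\nabla\bar u|+|h||u-\bar u|\big)|\partial\psi(\bar x)|+\|\partial^2\psi\|_\infty\sum\nolimits'\big(C\nu|u|+\cW H^*|\bar u|\big).
\end{equation}
The last sum is over the sites $x$ such that $\bar y\in\operatorname{supp}\psi$ for some $y\in B(x,1)$.

For the dual walk, $z$ is transposed and $\bv$ is replaced by $-\bv$. The field $h$ becomes $-h+\dv S$, where $S_i(x)=\hat z(x,x+e_i)(\overline{x+e_i}-\bar x)$. The extra terms are bounded by $\nu$, and $\nu\varrho\le\cW$. So Proposition \ref{propdiv}, Lemma \ref{lemU} and \eqref{ibp} also hold for the dual walk, whose operator we call $\check\cA$. Every argument below uses only these facts and Lemma \ref{lemholes}, and so applies to both walks.

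The proof of the following mean value inequality is in the appendix.

\begin{lemma}\label{lemmv}
On large cylinders, if $u\ge0$ is locally Lipschitz in time and $\partial_tu\le\check Lu$ in $Q^+_{3r}(t_0,a)$, then
\[
\sup_{Q^+_r}u\le Cr^{-d-2}\int\!\sum_{Q^+_{3r}}mu .
\]
The same holds with $L$ and $Q^-$.
\end{lemma}

It applies in particular to $|u-\text{const}|$ when $u$ is a solution.

\begin{lemma}\label{lemcorr}
There is a random function $\chi:\Z^d\to\R^d$ with stationary increments such that $\chi(0)=0$, $\E\be_\chi<\infty$, $mL\chi=-h$, and a.s.
\begin{equation}\label{sublin}
\max\{|\chi(x)|:\ |x-t\bv|\le n\text{ for some }|t|\le n^2\}=o(n).
\end{equation}
\end{lemma}

\begin{proof}
If $\bv=0$, the equation does not depend on $\Lambda$. So we may assume in all cases that $\kappa_*>d+1$. We work coordinate by coordinate.

\textbf{Step 1: construction.} For $\lambda>0$, the Lax--Milgram lemma in $L^2((1+\pi)\P)$ gives a stationary solution of
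\[
\lambda(1+\pi)\chi^\lambda+\pi(\chi^\lambda-\omega\chi^\lambda)=h .
\]
By \eqref{poinc} and Proposition \ref{propdiv},
\[
\lambda\E[(1+\pi)(\chi^\lambda)^2]+\E\be_{\chi^\lambda}=\E[h(\chi^\lambda-\bar\chi^\lambda)]-\E[H\cdot\nabla\bar\chi^\lambda]\le C(\E\be_{\chi^\lambda})^{1/2}.
\]
So the energies are bounded, and $\lambda(1+\pi)^{1/2}\chi^\lambda\to0$ in $L^2$. As $\lambda\to0$, suitable convex combinations of the increments converge in energy and a.s. The limit defines $\chi$. By \eqref{poinc}, $\nabla\bar\chi$ is in $L^\beta$ for all $\beta<2$, and it has mean zero.

\textbf{Step 2: averages along the tube.} Fix $A\ge2$ and put $N=An$. Let $\psi$ be a smooth cutoff between $[-1,1]^d$ and $[-2,2]^d$, and let $\psi_t=\psi((\cdot-t\bv)/N)$. Let $\chi_t$ be the mean of $\chi$ with weights $m(x)\psi_t(\bar x)$, and let $\langle\cdot\rangle$ denote the average over $B(t\bv,3N)$.

Fix $4<p<\kappa_*$ and $\beta<2$ with $2/p+1/\beta<1$. We denote by $W(t)$, $V(t)$ and $e(t)$ normalized norms over $B(t\bv,4N)$. They are, respectively, a high norm of a field $\cW$, the $\ell^p$ norm of a field that is at least $1$ and in $L^p$, and the $\ell^2$ norm of $\be_\chi^{1/2}$. For large $n$, the averages over $|t|\le2n^2$ of $V^p$, of $e^2$ and of any fixed power of $W$ are bounded, independently of $A$.

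Put $\Theta(t)=\langle|\bar\chi-\langle\bar\chi\rangle|^\beta\rangle^{1/\beta}$. Poincar\'e's inequality gives $\Theta\le NWe$. Since $1/m\le\cW$ on $\cC$, we also have $\sum m\psi_t\ge N^d/W$. By H\"older's inequality and \eqref{poinc}, we get $|\chi_t-\langle\bar\chi\rangle|\le WV(\Theta+e)$, and then
\begin{equation}\label{osc}
\big\langle\cW H^*|\bar\chi-\chi_t|+(m+\nu)|\chi-\chi_t|\big\rangle\le WV^2(\Theta+e).
\end{equation}
With $u=\chi-\chi_t$, the equation for $\chi$ gives
\[
\frac{d\chi_t}{dt}\sum m\psi_t=-\sum mu\,\bv\cdot\partial\psi_t=-\sum\psi_th-\sum u\,\check\cA\psi_t .
\]
Use $h=\dv H$ in the first sum, and \eqref{ibp} and \eqref{osc} in the second. We find $|d\chi_t/dt|\le N^{-1}WV^2(1+e)$. Thus $|\chi_t-\chi_0|\le Cn/A$ for $|t|\le2n^2$, with $C$ independent of $A$.

\textbf{Step 3: conclusion.} Let $\varphi_R$ be the uniform probability on $B_R$. Comparing $\bar\chi$ with $\varphi_R*\bar\chi$ gives
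\[
\Theta\le RWe+CN\langle|\varphi_R*\nabla\bar\chi|^\beta\rangle^{1/\beta}.
\]
Since $\E|\varphi_R*\nabla\bar\chi|^\beta\to0$ as $R\to\infty$, the time average of $(\Theta/n)^\beta$ tends to $0$. With \eqref{osc} and Step 2,
\[
n^{-d-2}\int_{-2n^2}^{2n^2}\ \sum_{|x-t\bv|\le2n}m|\chi-\chi_0|\,dt\le Cn/A+o(n).
\]
The function $\bar x+\chi(x)+t\bv$ solves $\partial_tu=Lu$. Subtract the constant $a+\chi_0$ and apply Lemma \ref{lemmv} on $Q^-_{\delta n}(t_0,a)$, for $|a|\le n$ and $|t_0|\le n^2$. On the set in \eqref{sublin}, this gives
\[
|\chi-\chi_0|\le C\delta n+C\delta^{-d-2}(n/A+o(n)).
\]
This set contains $0$. Let $n\to\infty$, then $A\to\infty$, then $\delta\to0$.
\end{proof}

\begin{proof}[Proof of theorem \ref{th2} i)]
\textbf{Central limit theorem.} Put $\Phi(x)=\bar x+\chi(x)$, so that $L\Phi=\bv$. The martingale $\Phi(X_t)-t\bv$ has stationary, ergodic and square integrable increments under $\Q$. By the ergodic theorem and the martingale invariance principle, it converges after diffusive scaling, for a.e.\ $\omega$ and from every starting point, to a Brownian motion of covariance
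\[
\Sigma=\E\sum_yz(0,y)\,(\Phi(y)-\Phi(0))^{\otimes2}.
\]
This matrix is positive definite, since by \eqref{sublin} no non-zero linear form of $\Phi$ is constant. Stop the walk when $|X_t-t\bv|$ reaches $An$, use \eqref{sublin}, and let $A\to\infty$. We find that $(X_{n^2t}-n^2t\bv)/n$ has the same limit.

\textbf{Upper bound.} The function $p_t(x_0,\cdot)$ solves $\partial_tp=\check Lp$, and $\sum mp_t=1$. Extend it by $0$ to negative times. Given $(t,x)$, let $100r^2=t+|x-t\bv|^2$. For large $r$, the cylinder $Q^+_{3r}(t,x-t\bv)$ avoids $(0,x_0)$. So Lemma \ref{lemmv} gives, for $t+|x|$ large,
\begin{equation}\label{upper}
p_t(x_0,x)\le C\big(t+|x-t\bv|^2\big)^{-d/2}.
\end{equation}

\textbf{Convergence in mean.} Put $u_t=n^dp_t(x_0,\cdot)$. By \eqref{upper}, $u_t\le C$ for $t\ge n^2/2$. The energy identity for the killed kernels and Fatou's lemma give
\[
\int_{n^2/2}^\infty\cE(u_t)\,dt\le\frac12\sum mu_{n^2/2}^2\le Cn^d .
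\]
Let $\mathcal T=\{n^2/2\le t\le n^2,\ |x-t\bv|\le An\}$. We claim that
\begin{equation}\label{L1}
n^{-d-2}\int\!\sum_{\mathcal T}m\,|u_t-n^dg_t|\longrightarrow0 .
\end{equation}
Divide the sections of $\mathcal T$ into cubes $\Box$ of side $\delta n$ that move with velocity $\bv$. Let $u_\Box$ and $g_\Box$ be the means of $\bar u_t$ and $n^dg_t$ on $\Box$.

By Poincar\'e's inequality and \eqref{poinc}, the average of $|\bar u-u_\Box|$ over $\mathcal T$ is at most $C_A\delta$. The average of $|u-\bar u|$ tends to $0$, since $|u-\bar u|\le C\1_{\{\varrho>R\}}+(R\be_u)^{1/2}$ for every $R$. These functions are bounded, and $m$ is uniformly integrable on $\mathcal T$ by the ergodic theorem. So the average of $m|u-u_\Box|$ tends to $0$ as $n\to\infty$ and then $\delta\to0$. Next,
\[
m(\Box)|u_\Box-g_\Box|\le\sum_\Box m|u-u_\Box|+n^d\Big|P^\omega_{x_0}(X_t\in\Box)-\sum_\Box g_t\Big|+C\big|m(\Box)-|\Box|\big| .
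\]
After averaging in time, the second term is $o(n^d)$ by the central limit theorem. So is the third: replace $m$ by $\varphi_R*m$ and use the ergodic theorem and $\E|\varphi_R*m-1|\to0$. Since $|n^dg_t-g_\Box|\le C\delta$, this proves \eqref{L1}.

\textbf{Uniform convergence.} Let $t=n^2$ and $|x-t\bv|\le An/2$. Apply Lemma \ref{lemmv} to $|u-n^dg_{n^2}(x)|$ on $Q^+_{\delta n}(t,x-t\bv)$. By \eqref{L1},
\[
n^d|p_t(x_0,x)-g_t(x)|\le C\delta+o(1),
\]
uniformly in $x$. For the other sites, both terms are at most $CA^{-d}$, by \eqref{upper}. This proves \eqref{llt}.

The same argument gives \eqref{llt} for $\check X$, with some Gaussian density $\check g_t$. Recall that $\check P_t(0,-x)/m(-x)=p_t(-x,0)$. By stationarity, this variable has the same law as $p_t(0,x)$. Hence $\check g_t(-x)=g_t(x)$, and \eqref{lltdual} follows.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor}]
We have $G(x_0,x)/\pi(x)=\int_0^\infty p_t(x_0,x)\,dt$.

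Let $\bv=0$ and $|x|=n$. By \eqref{upper}, the times $t\le\delta n^2$ contribute at most $C\delta n^{2-d}$. On the remaining times, \eqref{llt} gives an error $o(n^{2-d})$.

Let $\bv\ne0$ and $x\in B(n^2\bv,An)$. For large $M$, the times with $|t-n^2|\ge Mn$ contribute at most $C(Mn)^{1-d}$, by \eqref{upper}. On the remaining times the error is $o(n^{1-d})$.

The same tail bounds hold for $g_t$. This proves the first equivalent in i). The second is the same statement for the dual walk.

Suppose that $d_\alpha=0$, and let $\mu\ne0$ be an invariant measure. It is positive by irreducibility. Apply \eqref{lastexit} with $K=B_n$. The ratio $\mu(x)/\mu(0)$ lies between the extreme values of $G(y,x)/G(y,0)$ over $|y|=n$. By i), both tend to $\pi(x)/\pi(0)$. Finally, if $u\ge0$ is harmonic, then $\pi u$ is invariant for $\check\omega$. The same argument for the dual walk shows that $u$ is constant.
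\end{proof}

\begin{proof}[Proof of theorem \ref{th2} ii)]
The probability to be at $x$ is at most the probability to visit $x$, which is $G(x_0,x)/G(x,x)$. Hence
\begin{equation}\label{hit}
p_t(x_0,x)\le\frac{G(x_0,x)}{\pi(x)}\cdot\frac{\gamma(x)}{G(x,x)} .
\end{equation}
Corollary \ref{cor} applies to the first factor, because a change of $\Lambda$ only multiplies $\pi$ and $\bv$ by positive constants. By \eqref{trap}, the second factor is at most $C/T$ on the translate by $x$ of the event $A_T$. This event has probability at least $cT^{-\kappa_*}$, and the translates are independent along a sparse sublattice. Fix a large $M$.

If $d_\alpha=0$, take $T=M|x|^2$. Since $\kappa_*\le d/2$, the sum of the probabilities diverges, so infinitely many of these events occur. At such a site, with $t=|x|^2$, inequality \eqref{hit} gives $p_t(x_0,x)\le Ct^{-d/2}/M$.

If $d_\alpha\ne0$, take $x\in\mathcal P_1$ and $T=M|x|^{1/2}$. The sublattice has at least $cn^{(d+1)/2}$ sites in $\mathcal P_1$ with $n\le|x|<2n$. Since $\kappa_*\le d+1$, infinitely many events occur again. At such a site, choose $t$ with $|x-t\bv|\le\sqrt t$. Then $t$ has order $|x|$, and \eqref{hit} gives $p_t(x_0,x)\le Ct^{(1-d)/2}/T\le Ct^{-d/2}/M$.

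In both cases, let $M\to\infty$.
\end{proof}

\appendix
\section{Proof of lemma \ref{lemmv}}

We treat $\check L$ and write $Q_\rho=Q^+_\rho(t_0,a)$. Radii $\rho$ and gaps $\ell$ will satisfy $r\le\rho<\rho+\ell\le2r$ and $\ell\ge\sqrt r$. All the sites involved lie in $B_{r^3}$. So for large $r$, the holes involved have diameter at most $r^{1/4}$. We also have $\gamma+1/m\le r^C$, since $\gamma$ and $1/\pi$ have moments of some positive order. Put
\[
I(u,\rho)=r^{-d-2}\int\!\sum_{Q_\rho}U\Big(\bar u^2+\frac{u^2}\varrho\Big),\qquad J=r^{-d-2}\int\!\sum_{Q_{3r}}mu,\qquad M(\rho)=\sup_{Q_\rho}u .
\]
The field $\cW$ in the definition of $U$ is chosen large enough for Step 1. Note that $U/\varrho\ge m+\nu+|h|^2\varrho$. Integrating $\partial_tu(x)\le r^C\sum_{|y-x|\le1}u(y)$ over a unit of time gives the crude bounds
\begin{equation}\label{crude}
M(2r)\le r^CJ,\qquad M(\rho)^2\le r^CI(u,\rho+\ell).
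\end{equation}

\textbf{Step 1: energy estimate.} Let $\eta(t,y)$ be a smooth cutoff. It equals $1$ for $t\ge t_0-\rho^2$ and $|y-a|\le\rho+\ell/4$. It vanishes for $t\le t_0-(\rho+\ell)^2$ and for $|y-a|\ge\rho+\ell/2$. It satisfies $|\partial\eta|\le C/\ell$ and $|\partial^2\eta|+|\partial_t\eta|\le C/\ell^2$.

Evaluate $\eta$ at $(t,\bar x-t\bv)$, and put $\psi=\eta^2$ and $w=\eta u$. Thus $\bar w=\eta\bar u$, and on $Q_\rho$ we have $w=u$ and $\bar w=\bar u$. Define
\[
\mathsf N=\sup_{t\le t_0}r^{-d}\sum mw_t^2+r^{-d}\int_{-\infty}^{t_0}\cE(w_t)\,dt .
\]
Multiply $\partial_tu\le\check Lu$ by $2m\psi u$ and sum. This gives
\[
\frac d{dt}\sum mw^2+\sum_{x,y}\psi(x)z(y,x)(u(y)-u(x))^2\le\sum u^2\cA\psi+C\ell^{-2}\sum mu^2 .
\]
Here and in the rest of this step, sums of $u^2$ and $\bar u^2$ are over the section of $Q_{\rho+\ell}$. The double sum is at least $\cE(w)-C\ell^{-2}\sum\nu u^2$. To bound $\sum u^2\cA\psi$, we use \eqref{ibp} with $|\partial\psi|\le C\eta/\ell$ and
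\begin{align*}
\eta|u^2-\bar u^2|&=(u+\bar u)|w-\bar w|,\\
\eta(x)|\nabla_i\bar u^2(x)|&\le\big(\bar u(x)+\bar u(x+e_i)\big)\big(|\nabla_i\bar w(x)|+\cW\ell^{-1}\bar u(x+e_i)\big).
\end{align*}
By \eqref{poinc} and Young's inequality,
\[
\Big|\sum u^2\cA\psi\Big|\le\tfrac12\cE(w)+C\ell^{-2}\sum U(\bar u^2+u^2/\varrho).
\]
Integrating in time, we obtain
\begin{equation}\label{cacc}
\mathsf N\le C(r/\ell)^2I(u,\rho+\ell).
\end{equation}

\textbf{Step 2: gain of integrability.} We show that, for some $\theta>1$,
\begin{equation}\label{gain}
I(u^\theta,\rho)\le C\mathsf N^\theta .
\end{equation}
Let $\beta<2$ and $1/\beta^*=1/\beta-1/d$. We have $1/m\le\cW$ on $\cC$. So H\"older's inequality, \eqref{poinc} and the Sobolev inequality give, on the sections of $Q_{3r}$,
\[
\|\bar w\|_{\beta,t}^2\le W(t)\mathsf N,\qquad \|\bar w\|_{\beta^*,t}^2\le W(t)\,r^{2-d}\cE(w_t).
\]
Here every power of $W$ has a bounded time average.

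Let $s'$ be conjugate to the exponent $s$ of Lemma \ref{lemU}. Define $\lambda$ by $1/(2\theta s')=(1-\lambda)/\beta+\lambda/\beta^*$. As $\theta\to1$ and $\beta\to2$, $\lambda$ tends to $d/2s\in(0,1)$. So we can arrange that $\lambda>0$ and $\theta\lambda<1$. By interpolation,
\[
r^{-d}\sum U\bar w^{2\theta}\le C\|U\|_{s,t}\,W(t)^\theta\,\mathsf N^{\theta(1-\lambda)}\big(r^{2-d}\cE(w_t)\big)^{\theta\lambda}.
\]
By H\"older's inequality and Lemma \ref{lemU}, the time average of the right side is at most $C\mathsf N^\theta$.

In the holes, \eqref{poinc} and the bound $U\le Cr^{2-c}$ give
\begin{equation}\label{holepart}
r^{-d-2}\int\!\sum U|w-\bar w|^2/\varrho\le Cr^{-c}\mathsf N .
\end{equation}
We also have $|w-\bar w|^2\le r^C\mathsf N$ pointwise. So, if $\theta$ is close enough to $1$, the left side of \eqref{holepart} with exponent $2\theta$ in place of $2$ is at most $C\mathsf N^\theta$. This proves \eqref{gain}.

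\textbf{Step 3: iteration.} Let $\ell\ge r/(\log r)^3$. Powers $u^p$ with $p\ge1$ are again subsolutions. Apply \eqref{cacc} and \eqref{gain} to $u^{\theta^i}$ with gaps $2^{-i-2}\ell$, until $\theta^i\ge\log r$. This takes $O(\log\log r)$ steps, so the gaps stay above $\sqrt r$. Then apply the second bound in \eqref{crude} to $u^{\theta^i}$, and note that $r^{C/\theta^i}$ is bounded. We get
\begin{equation}\label{moser}
M(\rho)^2\le C(r/\ell)^CI(u,\rho+\ell).
\end{equation}

It remains to replace $I$ by $J$. Assume that $\rho+3\ell\le2r$, and put $M=M(\rho+3\ell)$. Split $I(u,\rho+\ell)$ using $u=\bar u+(u-\bar u)$. By \eqref{holepart} and \eqref{cacc}, the part with $u-\bar u$ is at most $Cr^{-c}(r/\ell)^2M^2$.

By Cauchy--Schwarz and $1/m\le\cW$ on $\cC$, the average of $\bar u^{1/2}$ over $Q_{2r}$ is at most $CJ^{1/2}$. So H\"older's inequality and Lemma \ref{lemU} bound the part with $\bar u$ by $CM^{2-b}J^b$, where $b=1/(2s')$. Insert both bounds in \eqref{moser} and use Young's inequality. For large $r$,
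\[
M(\rho)\le\tfrac12M(\rho+3\ell)+C(r/\ell)^CJ .
\]
Iterate this from $\rho=r$, with gaps $\ell_i=r/(10i^2)$ for $1\le i\le C'\log r$. If $C'$ is large, the first bound in \eqref{crude} shows that the last remainder is at most $J$. Hence $M(r)\le CJ\sum_{i\ge1}2^{-i}i^{C}$, which proves the lemma. \qed

\end{document}
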